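\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\vt}{\vartheta}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\bw}{\mathbf w}
\newcommand{\bY}{\mathbf Y}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Rings of peaks]{Rings of peaks for multi-species nonlinear
Schr\"odinger systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li, Wei and Wu on infinitely many
nonradial positive solutions of cubic Schr\"odinger systems with $d\ge2$
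species in $\R^2$ and $\R^3$, in a corrected form. Two examples show that
the printed statement is false. We bound all couplings from above, and in the
cases where the potentials pull inwards we correct a sign condition and a
constant. When a leading potential pushes outwards, no sign condition on the
couplings is needed. The pinching condition is not needed in any case.
The proof uses one unweighted reduction, one Pohozaev identity and the
Brouwer degree.

\medskip\noindent{\bf Keywords:} Schr\"odinger systems, multi-peak
solutions, Lyapunov--Schmidt reduction, Pohozaev identity.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Backgrounds}
We study the system
\begin{equation}\label{S}
-\Delta u_j+V_j(x)u_j=\mu_ju_j^3+\sum_{i\ne j}\beta_{i,j}u_i^2u_j,\quad
u_j>0\ \text{ in }\R^N,\quad u_j\to0\ \text{ at infinity},
\end{equation}
for $j=1,\dots,d$, where $N=2,3$, $d\ge2$, $\mu_j>0$ and
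$\beta_{i,j}=\beta_{j,i}\ne0$. It describes standing waves in a mixture of
$d$ condensates. Two species attract if their coupling is positive and repel
if it is negative.

For one equation, Wei and Yan \cite{WY} obtained infinitely many positive
solutions by placing many copies of the ground state on a large circle, where
the outward push of the potential balances the attraction between neighbours.
Peng and Wang \cite{PW} adapted this to two species. Pistoia and Vaira
\cite{PV} treated $d\ge3$ identical, weakly coupled species. They identified
the main obstacle: the correction to the sum of ground states may enter the
reduced problem at leading order. Li, Wei and Wu \cite{LWW} addressed the
general system, and their main theorem is the subject of this paper. Later
work has gone in other directions, such as nonsymmetric potentials for two
species \cite{HLWW}. We know of no second proof.

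\subsection{Main results}
Write $x=(x',x'')\in\R^2\times\R^{N-2}$. The assumptions on the potentials
are those of \cite{LWW}:
\begin{enumerate}
\item[$(V_1)$] $V_j$ is positive and continuous, and depends only on $|x'|$
and $|x''|$;
\item[$(V_2)$] $V_j=\lambda_j+\delta_j|x|^{-\nu_j}+O(|x|^{-\nu_j-\varepsilon})$
at infinity in the $C^1$ sense (the expansion may be differentiated once),
with $\lambda_j,\nu_j,\varepsilon>0$ and $\delta_j\in\R$.
\end{enumerate}
Let $\nu_*=\min\nu_j$ and $\mathfrak m_*=\{j:\nu_j=\nu_*\}$. Let $w_j$ be the
positive radial solution in $H^1(\R^N)$ of $-\Delta w+\lambda_jw=\mu_jw^3$,
and let $\beta_{i,j,*}$ be the first eigenvalue of $-\Delta+\lambda_j$ in
$L^2(w_i^2\,dx)$. Put $\kappa_j=\sqrt{\lambda_j}$, $B_j=\int w_j^2$ and, for
a unit vector $e$,
\[
C_j=\lim_{r\to\infty}r^{\frac{N-1}2}e^{\kappa_jr}\!\int w_j^3\,w_j(\cdot-re),
\qquad
D_1=\lim_{r\to\infty}r^{\frac12}e^{2\kappa_1r}\!\int w_1^2\,w_2^2(\cdot-re).
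\]
The constant $D_1$ is used only when $N=2$ and $\lambda_1=\lambda_2$.

\begin{theorem}\label{main}
Assume $(V_1)$, $(V_2)$, $\nu_*>1$ and
\begin{equation}\label{beta}
\beta_{i,j}<\beta_{i,j,*}\quad\text{for all }i\ne j.
\end{equation}
Suppose that one of the following holds.
\begin{enumerate}
\item[(A)] $\delta_j>0$ for some $j\in\mathfrak m_*$.
\item[(B)] $\delta_j<0$ for some $j\in\mathfrak m_*$, and there is a periodic
sequence $(j_p)_{p\in\mathbb Z}$ containing every species such that, for all
$p$, the species $j_{p-1},j_p,j_{p+1}$ are distinct and
$\beta_{j_{p-1},j_p}<0$.
\item[(C)] $\delta_j<0$ for some $j\in\mathfrak m_*$, $N=d=2$,
$\lambda_1=\lambda_2$ and
$\beta_{1,2}<-\dfrac{\mu_1C_1+\mu_2C_2}{\sqrt2\,D_1}$.
\end{enumerate}
Then \eqref{S} has a sequence of nonradial positive solutions whose $L^2$
norms tend to infinity.
\end{theorem}

A sequence as in (B) exists, for instance, if $d\ge3$ and
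$\beta_{1,2},\dots,\beta_{d-1,d},\beta_{d,1}<0$. If $\lambda_i=\lambda_j$,
then $\beta_{i,j,*}=\mu_i$. Hence we recover the answer given in
\cite[Corollary 1.5]{LWW} to the conjecture in \cite{PV}.

\begin{corollary}
Let $d\ge3$, $V_j=V$, $\mu_j=\mu$ and $\beta_{i,j}=\beta$, where $V$
satisfies $(V_1)$, $(V_2)$ with $\nu>1$. Then \eqref{S} has infinitely many
nonradial positive solutions if $\delta>0$ and $\beta<\mu$, or if $\delta<0$
and $\beta<0$.
\end{corollary}

We now compare Theorem \ref{main} with \cite[Theorem 1.1]{LWW}, as printed in
the arXiv version. There the species are ordered by increasing $\lambda_j$,
and those with equal $\lambda_j$ form a group. The hypotheses are $(V_1)$,
$(V_2)$, $\nu_*>1$, the pinching condition $\max\lambda_j<4\min\lambda_j$,
that no $\beta_{i,j}$ is an eigenvalue of $-\Delta+\lambda_j$ in
$L^2(w_i^2\,dx)$, that $\beta_{j,j+1}<\beta_{j,j+1,*}$, and one of the
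following, where $\Lambda_*=\sum_{j\in\mathfrak m_*}B_j\delta_j$.
\begin{enumerate}
\item[(a)] $\Lambda_*>0$ and, for each group but the last, the sum of the
$\beta_{j,j+1}$ inside it and the $\beta_{j,j+1}$ joining it to the next
group are positive.
\item[(b)] $d\ge3$, and (a) holds with all signs reversed.
\item[(c)] $d=2$, $\Lambda_*>0$ and $\beta_{1,2}<0$, with a lower bound on
$\beta_{1,2}$ if $N=2$ and $\lambda_1=\lambda_2$.
\item[(d)] $N=d=2$, $\lambda_1=\lambda_2$, $\Lambda_*<0$ and
$\beta_{1,2}<-2\pi^{-1/2}C_1/D_1$.
\end{enumerate}
Case (A) contains (a) and (c), while (B) and (C) are the corrected forms of
(b) and (d). The reasons for the three corrections are as follows.

\begin{remark}[Bounding only consecutive couplings is not enough]
Take $d=4$, $V_j=1+(1+|x|^2)^{-1}$, $\mu_1=\mu_2=\mu_4=2$, $\mu_3=4$,
$\beta_{1,3}=3$, and all other couplings equal to $1$. The two lowest
eigenvalues of $-\Delta+1$ in $L^2(w_i^2\,dx)$ are $\mu_i$ and $3\mu_i$, so
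the printed hypotheses hold, with (a). Solutions of \eqref{S} decay
exponentially. As in \cite{BW,Si}, test the first equation with $u_3$ and the
third with $u_1$, and subtract. This gives $\int u_1u_3(u_1^2+u_3^2)=0$, so
there is no positive solution at all.

Moreover, \eqref{beta} is forced for solutions made of separated peaks.
Indeed, $u_j>0$ implies
$-\Delta+V_j-\mu_ju_j^2-\sum_{i\ne j}\beta_{i,j}u_i^2\ge0$. Passing to the
limit near a peak of $u_i$ gives $\beta_{i,j}\le\beta_{i,j,*}$, and
\cite{LWW} excludes equality.
\end{remark}

\begin{remark}[Case (b) is false even under \eqref{beta}]
With a single group, (b) puts no sign condition on the couplings. Take $d=3$,
$V_j=2-(1+|x|^2)^{-1}$, $\mu_j=2$ and $\beta_{i,j}=1$. This system is
cooperative and its potential increases with $|x|$, so every positive solution
is radial by moving planes (cf.\ \cite{BS}). In detail, let $u^s$ be the
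reflection of $u$ in $\{x_1=s\}$, $s>0$, and let $y=(u-u^s)^+$ on
$\{x_1>s\}$. Testing with $y$ gives
$\|y\|_{H^1}^2\le C\|u\|_{L^4(\{y\ne0\})}^2\|y\|_{H^1}^2$. So $y=0$ for large
$s$, and the same inequality and the strong maximum principle let $s$ decrease
to $0$. This holds in every direction.
\end{remark}

\begin{remark}[The constant in (d) has the wrong homogeneity]
Rescaling $u$ multiplies $\mu_1,\mu_2,\beta_{1,2}$ by a common positive factor
and leaves $C_1/D_1$ unchanged. So the printed inequality is no threshold:
read literally, (d) asserts existence for every $\beta_{1,2}<0$. The constant
in (C) is the one at which repulsion overcomes attraction in the alternating
ring used in \cite{LWW}; see \eqref{tauC}.
\end{remark}

Under \eqref{beta}, two parts of the printed statement are therefore not
proved here, both with $\delta_j\le0$ for all $j\in\mathfrak m_*$. One is (b)
without a sequence as in (B), which is false in general. The other is (d) for
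couplings that violate the inequality in (C), which we neither prove nor
disprove.

\subsection{Further remarks}
As in \cite{WY}, we put a number of peaks proportional to $\vt$ on circles of
radius comparable to $\vt\log\vt$. Three choices shorten the argument.

First, we differentiate the reduced energy along a Lipschitz deformation of
the whole space. By a Pohozaev identity, all terms quadratic in the correction
are then smaller than the main terms by a factor $\log\vt$. So one correction,
estimated in unweighted $H^2$, suffices. Its linear effect is found by taking
a weak limit.

Second, we use the vectors between consecutive peaks as coordinates. The
reduced equations then decouple: each says that one link carries a prescribed
force.

Third, in case (A) we use $d-1$ distant rings. Each is a chain of one species
with peaks of a second species attached at its side. Choosing the side absorbs
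the sign of the coupling.

The framework is that of \cite{WY,PW,PV,LWW}. The tangential parameters, the
limit equation for the correction and the competition behind (C) appear in
\cite{LWW}, but no result of that paper is used. Balancing forces along chains
of peaks is an idea from \cite{MPW,AMPW,dPWY}; see \cite{EFPV} for systems.
Pohozaev identities are used to solve reduced problems in \cite{PWY}.

\medskip\noindent{\bf Notations.} We write $\nu=\nu_*$ and
$\beta_{j,j}=\mu_j$. We set $\delta_j^*=\delta_j$ for $j\in\mathfrak m_*$ and
$\delta_j^*=0$ otherwise. After decreasing $\varepsilon\le\frac12$,
\begin{equation}\label{V}
V_j-\lambda_j=O(|x|^{-\nu}),\qquad
\nabla V_j=-\nu\delta_j^*|x|^{-\nu-2}x+O(|x|^{-\nu-1-\varepsilon}).
\end{equation}
The symbols $\lesssim$, $\asymp$, $O$ and $o$ are uniform in the
configurations considered, and $\langle\cdot,\cdot\rangle$ is the $L^2$
product. Put $f_j(u)=\sum_i\beta_{i,j}u_i^2u_j$ and
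\[
\E(u)=\frac12\sum_j\int\big(|\nabla u_j|^2+V_ju_j^2\big)
-\frac14\sum_{i,j}\beta_{i,j}\int u_i^2u_j^2 .
\]
We denote by $\E_0$ the same functional with $\lambda_j$ in place of $V_j$.

\section{The first approximation}
\subsection{The force between two peaks}
We recall from \cite{GNN,K,We} that $w_j$ is decreasing, that the kernel of
$-\Delta+\lambda_j-3\mu_jw_j^2$ is spanned by the $\partial_lw_j$, and that
\[
w_j(r)=(A_j+o(1))r^{\frac{1-N}2}e^{-\kappa_jr},\qquad
w_j'(r)/w_j(r)\to-\kappa_j\quad(r\to\infty)
\]
with $A_j>0$. Hence $|\nabla w_j|\lesssim w_j\lesssim e^{-\kappa_j|x|}$ and,
for any $\kappa'>\kappa_j$,
\begin{equation}\label{tail}
w_j(re+x)\lesssim w_j(r)e^{\kappa'|x|},\qquad
w_j(re+x)/w_j(r)\to e^{-\kappa_je\cdot x}.
\end{equation}
Define, with $i\ne j$,
\[
I_{jj}(r)=\mu_j\int w_j^3\,w_j(\cdot-re),\qquad
I_{ij}(r)=\frac{\beta_{i,j}}2\int w_i^2\,w_j^2(\cdot-re),
\]
and the rates $\gamma_{jj}=\kappa_j$ and
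$\gamma_{ij}=2\min\{\kappa_i,\kappa_j\}$. By \eqref{tail} and dominated
convergence, $0<C_j<\infty$ and
\begin{equation}\label{Iij}
\frac{I_{ij}(r)}{w_j(r)^2}\to\frac{\beta_{i,j}}2\int w_i^2g^2
\quad\text{if }\kappa_j<\kappa_i,\qquad\text{where }g=e^{-\kappa_jx_1}.
\end{equation}
If $i\ne j$ and $\kappa_i=\kappa_j$, then $e^{2\kappa_jr}I_{ij}(r)/\beta_{i,j}$
is asymptotic to a positive multiple of $r^{-1/2}$ for $N=2$, and of
$r^{-2}\log r$ for $N=3$. This is standard (see \cite[Lemma 3.7]{ACR}) and
follows on using $|x|\pm|x-re|$ as coordinates.

In all cases $I_{ij}(r+s)/I_{ij}(r)\to e^{-\gamma_{ij}s}$, locally uniformly
in $s$. Also $|I_{ij}''|\lesssim|I_{ij}|$, as one sees by putting one
derivative on each factor. Therefore
\begin{equation}\label{Ider}
I_{ij}'/I_{ij}\to-\gamma_{ij}.
\end{equation}

Let $\kappa_j<\kappa_i$ and $\beta=\beta_{i,j}$. By \eqref{beta} there is a
unique $\psi\in H^1$ with
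\begin{equation}\label{psi}
(-\Delta+\lambda_j-\beta w_i^2)\psi=\beta w_i^2g.
\end{equation}
Put $\Gamma_{ij}=\int w_i^2g(g+\psi)$ and
$\|\psi\|^2=\int(|\nabla\psi|^2+\lambda_j\psi^2)$. Testing \eqref{psi} with
$\psi$ gives
\[
\Gamma_{ij}=\int w_i^2(g+\psi)^2-\frac{\|\psi\|^2}\beta
=\int w_i^2g^2+\frac1\beta\Big(\|\psi\|^2-\beta\int w_i^2\psi^2\Big).
\]
The first expression is positive if $\beta<0$, and the second if $\beta>0$.
So $\Gamma_{ij}>0$. Define the \emph{force} $\tau_{ij}=\tau_{ji}$ by
\[
\tau_{ij}=\gamma_{ij}I_{ij}\ \text{ if }\kappa_i=\kappa_j\
(\text{including }i=j),\qquad
\tau_{ij}=\kappa_j\beta_{i,j}\Gamma_{ij}w_j^2\ \text{ if }\kappa_j<\kappa_i .
\]
It has the sign of $\beta_{i,j}$, and $\tau_{ij}'/\tau_{ij}\to-\gamma_{ij}$.
For $i\ne j$,
\begin{equation}\label{wtau}
w_j(r)^2\lesssim|\tau_{ij}(r)|,\qquad\text{and}\qquad
w_j(r)^2=o(|\tau_{ij}(r)|)\ \text{ if }\kappa_j\ge\kappa_i.
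\end{equation}

\subsection{The configurations}
Let $\vt$ be a large integer, $\ell=\log\vt$, $\rho=\vt\ell$ and
$\omega=e^{2\pi\ii/\vt}$. Identify the plane $\{x''=0\}$ with $\mathbb C$.
Take an $m$-periodic sequence of species $(j_p)$ and numbers
$z_p=r_pe^{\ii\alpha_p}$, $1\le p\le m$, with sum $z$. They define a
\emph{ring} of $m\vt$ peaks, the $p$-th being of species $j_p$ and located at
$\xi_p$:
\begin{equation}\label{ring}
\xi_0=\frac z{2\sin(\pi/\vt)},\qquad
\xi_p=\xi_{p-1}+\ii e^{\pi\ii/\vt}z_p\ \ (1\le p\le m),\qquad
\xi_{p+m}=\omega\xi_p.
\end{equation}
Every planar sequence with $\xi_{p+m}=\omega\xi_p$ has this form, for unique
$z_p$. The further symmetry $\xi_{-p}=\bar\xi_p$ is equivalent to
\begin{equation}\label{mirror}
z_{m+1-p}=\bar z_p .
\end{equation}
We impose \eqref{mirror} in cases (A) and (C). In cases (B) and (C) we may
assume that (A) fails, so that all $\delta_j^*\le0$.

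\emph{Case} (A). Fix $j_*$ with $\delta_{j_*}^*>0$. We use one ring for each
$j\ne j_*$. Let $(a,b)=(j_*,j)$ if $\delta_j^*\ne0$, and $(a,b)=(j,j_*)$
otherwise. Either way $\delta_b^*\ne0$. All $\xi_p$ are of species $a$, and we
add \emph{pendant} peaks of species $b$ at the points $\omega^n(\xi_0\pm h)$,
where $h>0$ and $\pm$ is the sign of $\beta_{a,b}\delta_b^*$. Choose $m\ge2$
so large that
\[
\Lambda:=mB_a\delta_a^*+B_b\delta_b^*>0,\qquad m\kappa_b\ge2\kappa_a,
\]
and so that the numbers $m/\kappa_a$ of different rings are different.

\emph{Case} (B). We use one ring, with the given sequence. Here
$\Lambda:=\sum_{p=1}^mB_{j_p}\delta_{j_p}^*<0$.

\emph{Case} (C). We use one ring, with $m=2$ and alternating species. Here
$\Lambda:=B_1\delta_1^*+B_2\delta_2^*<0$.

Let $\gamma_p=\gamma_{j_{p-1}j_p}$. In cases (A) and (B) let
$\tau_p=\tau_{j_{p-1}j_p}$. In case (C) let
\begin{equation}\label{tauC}
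\begin{split}
\tau_p(r)&=\tau_{12}(r)+\tau_{11}(2r)+\tau_{22}(2r)\\
&=\kappa_1\Big(\beta_{1,2}D_1+\frac{\mu_1C_1+\mu_2C_2}{\sqrt2}+o(1)\Big)
r^{-1/2}e^{-2\kappa_1r}.
\end{split}
\end{equation}
In all cases $\tau_p(r)$ has the sign of $\Lambda$ for large $r$, and
$\tau_p'/\tau_p\to-\gamma_p$. For each ring put
\[
R=\frac\nu{2\pi}\sum_{p=1}^m\frac1{\gamma_p},\qquad
T=\frac{\nu\Lambda\vt}{4\pi(R\rho)^{\nu+1}},\qquad
T'=\pm\frac{\nu B_b\delta_b^*}{2(R\rho)^{\nu+1}}.
\]
Here and below, $T'$ and $h$ occur only in case (A). The signs match, so there
are large numbers $r_p^*$ and $h^*$ with $\tau_p(r_p^*)=T$ and
$\tau_{ab}(h^*)=T'$. They satisfy $r_p^*/\ell\to\nu/\gamma_p$ and
$h^*/\ell\to(\nu+1)/\gamma_{ab}$. A configuration is \emph{admissible} if, on
each ring,
\begin{equation}\label{box}
|r_p-r_p^*|\le1,\qquad|h-h^*|\le1,\qquad
\sum_{p=1}^m\alpha_p=0,\qquad|\alpha|\le\ell^{-3/4}.
\end{equation}
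The peaks of a ring then lie at distance $(R+o(1))\rho$ from the origin, and
different rings have different $R$.

When we sum over peaks, $p$ and $q$ range over all of them, including
pendants. A peak $p$ has species $j(p)$ and position $\xi_p$. With
$(\mathbf e_j)$ the standard basis of $\R^d$, we write
\[
w_p=w_{j(p)}(\cdot-\xi_p),\quad\bw_p=w_p\mathbf e_{j(p)},\quad
W=\sum_p\bw_p,\quad r_{pq}=|\xi_p-\xi_q|.
\]
The symbols $\kappa_p,\beta_{pq},I_{pq},\tau_{pq}$ refer to the corresponding
species. A \emph{bond} is a pair of consecutive peaks of a ring, a pendant
together with the peak it is attached to, or, in case (C), a pair
$\{p-1,p+1\}$. A bond is \emph{mixed} if its two species differ. Let
\[
\eta^2=\rho^{-\nu-1}\ \text{ in case (A)},\qquad
\eta^2=\vt\rho^{-\nu-1}\ \text{ in cases (B), (C)}.
\]
Then $|\tau_{pq}(r_{pq})|\asymp\eta^2$ for every mixed bond. Also
$\eta=\vt^{-s+o(1)}$, where $s=\frac{\nu+1}2$ in case (A) and $s=\frac\nu2$
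otherwise. The assumption $\nu>1$ gives $\frac12<s<\nu$.

\subsection{The error}
Let $\zeta_p=e^{-\kappa_p|x-\xi_p|}$ and $\hat w_p=(1+|x-\xi_p|)w_p$.

\begin{lemma}\label{geom}
There is $\sigma>0$ such that, for $p\ne q$,
\[
\zeta_p\zeta_q\le
\begin{cases}
\eta\,\vt^{o(1)}&\text{always},\\
\eta\,\vt^{-\sigma}&\text{if $\{p,q\}$ is not a mixed bond},\\
\eta^2\vt^{-\sigma}&\text{if $j(p)=j(q)$ and $\{p,q\}$ is not a bond}.
\end{cases}
\]
\end{lemma}
\begin{proof}
We have $\zeta_p\zeta_q\le\vt^{-D}$ with
$D=\min\{\kappa_p,\kappa_q\}r_{pq}/\ell$. Seen from any peak and scaled by
$1/\ell$, the configuration converges locally to a straight periodic chain
with links of length $\nu/\gamma_p$ and, in case (A), perpendicular pendants
of length $(\nu+1)/\gamma_{ab}$. In this limit mixed bonds have $D=s$. It
suffices to check there that $D>s$ for all other pairs, and that $D>2s$ for
pairs of equal species that are not bonds.

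In case (A), neighbours in the chain have $D=\nu>s$. Other pairs in the chain,
and pairs of pendants, have $D\ge2\nu>2s$. A pendant is strictly closer to its
own peak than to any other peak of the chain.

In cases (B) and (C), a link ending at $p$ has length at least $s/\kappa_p$.
So $D>s$ for peaks at least two links apart, and $D>2s$ for peaks of equal
species at least three links apart. Equal species are two links apart only in
case (C), where they form a bond.
\end{proof}

Fix a small $\epsilon>0$ and put $\Sigma=\sum_p\zeta_p^\epsilon$. Then
$\Sigma\lesssim1$, $\int\Sigma\lesssim\vt$ and
$\hat w_p\lesssim\zeta_p^{1-\epsilon}$. So, for any family of $n$-tuples of
peaks with $n\le4$,
\begin{equation}\label{sum}
\zeta_{p_1}\cdots\zeta_{p_n}\le\theta\ \text{ for each tuple}
\quad\Longrightarrow\quad
\sum\hat w_{p_1}\cdots\hat w_{p_n}\lesssim\theta^{1-2\epsilon}\Sigma.
\end{equation}
We take $\epsilon$ so small that this loss of $\theta^{-2\epsilon}$ is
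absorbed by the margins $\sigma$ and $\nu-s$.

The components of $E_0:=\E_0'(W)=\sum_pf(\bw_p)-f(W)$ are sums of multiples of
the monomials $w_{p_1}w_{p_2}w_{p_3}$ with $j(p_1)=j(p_2)$ and indices not all
equal. We call $w_q^2w_p$ \emph{principal} if $\{p,q\}$ is a mixed bond. It
occurs in $f_{j(p)}(W)$ with coefficient $\beta_{pq}$.

\begin{lemma}\label{error}
\textup{(i)} The other monomials have sum $O(\eta\Sigma)$, even with each $w$
replaced by $\hat w$.

\textup{(ii)} For a mixed bond,
$\hat w_qw_qw_p\lesssim\eta\zeta_q^\epsilon$. If $\kappa_p\ge\kappa_q$, then
$\eta$ may be replaced by $o(\eta)$.

\textup{(iii)} $\|E_0\|_2+\|\E'(W)\|_2\lesssim\sqrt\vt\,\eta\to0$.
\end{lemma}
\begin{proof}
Each of the other monomials contains two distinct indices that do not form a
mixed bond. So (i) follows from Lemma \ref{geom} and \eqref{sum}.

If $\kappa_p\le\kappa_q$, then
$w_p\lesssim w_{j(p)}(r_{pq})e^{\frac32\kappa_q|x-\xi_q|}$ by \eqref{tail},
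and we apply \eqref{wtau}. If $\kappa_p>\kappa_q$, take
$\kappa_q<\kappa'<\min\{\kappa_p,2\kappa_q\}$. Then
$w_p\lesssim e^{-\kappa'r_{pq}}e^{\kappa'|x-\xi_q|}$ and
$e^{-\kappa'r_{pq}}=o(\eta)$. This proves (ii).

Hence $|E_0|\lesssim\eta\Sigma$. Finally,
$\|(V_j-\lambda_j)W_j\|_2\lesssim\sqrt\vt\rho^{-\nu}$, and $\frac12<s<\nu$.
\end{proof}

\section{Linear theory}
In this section and the next, the peaks may have arbitrary positions in
$\R^N$, and constants do not depend on their number. We call a configuration
\emph{$L$-separated} if $r_{pq}>5L$ for $p\ne q$ and $|\xi_p|>5L$.

Fix a radial function $0\le\chi\in C_c^\infty(B_1)$, $\chi\not\equiv0$, and
put $Z_{p,l}=\chi(\cdot-\xi_p)\partial_l\bw_p$. Then
$\langle Z_{p,l},\partial_n\bw_p\rangle=0$ for $n\ne l$, and for $n=l$ it is a
positive constant depending only on $j(p)$. For $c=(c_p)$ with $c_p\in\R^N$,
let
\[
\mathcal A(\phi,c)=\Big(\E''(W)\phi-\sum_pc_p\cdot Z_p,\
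\big(\langle Z_p,\phi\rangle\big)_p\Big).
\]
Finite-dimensional factors carry the Euclidean norm.

\begin{proposition}\label{linear}
For $L$ large and every $L$-separated configuration, $\mathcal A$ is
invertible and
$\|\phi\|_{H^2}+|c|\lesssim\|\mathcal A(\phi,c)\|$, where the first component
of $\mathcal A$ is measured in $L^2$. Moreover, for each $j$ and each
$\varphi\in H^1$,
\begin{equation}\label{coer}
\int|\nabla\varphi|^2+\Big(V_j-\sum_{i\ne j}\beta_{i,j}W_i^2\Big)\varphi^2
\gtrsim\int\varphi^2.
\end{equation}
\end{proposition}
\begin{proof}
Consider first the model with one peak, of species $j$, and potentials
$\lambda_i$. The linearized operator is diagonal. Its $j$-th entry is
$-\Delta+\lambda_j-3\mu_jw_j^2$, and the others,
$-\Delta+\lambda_i-\beta_{j,i}w_j^2$, are positive definite by \eqref{beta}.
If $\mathcal A(\phi,c)=0$, testing with $\partial_l\bw_p$ gives $c=0$. Then
$\phi$ is a combination of the $\partial_l\bw_p$, and the constraints give
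$\phi=0$. Being Fredholm of index zero, the model operator is invertible. So
is $-\Delta+V_j:H^2\to L^2$.

In general, take a smooth partition $\chi_\infty^2+\sum\chi_p^2=1$, where
$\chi_p=1$ on $B_L(\xi_p)$, $\chi_p=0$ outside $B_{2L}(\xi_p)$, and all first
and second derivatives are $O(1/L)$. On the support of $\chi_p$, the
coefficients of $\E''(W)$ differ from those of the model by $o(1)$ as
$L\to\infty$. On the support of $\chi_\infty$ they differ by $o(1)$ from those
of $-\Delta+V_j$. Apply the model estimates to $(\chi_p\phi,c_p)$ and
$\chi_\infty\phi$, and add the squares. This gives
\[
\|\phi\|_{H^2}^2+|c|^2\lesssim\|\mathcal A(\phi,c)\|^2+o(1)\|\phi\|_{H^1}^2 .
\]
The estimate follows, and $\mathcal A$ is invertible because its index is
zero.

For \eqref{coer}, use the same partition and the localization formula
\[
\int|\nabla\varphi|^2=\int|\nabla(\chi_\infty\varphi)|^2
+\sum_p\int|\nabla(\chi_p\varphi)|^2+O(L^{-2})\int\varphi^2 .
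\]
Each localized form is positive definite, by \eqref{beta} and $\inf V_j>0$.
\end{proof}

\section{The ansatz and the nonlinear problem}
We look for $u=W+\phi$ and multipliers $c$ such that
\begin{equation}\label{proj}
\E'(u)=\sum_pc_p\cdot Z_p,\qquad\langle Z_p,\phi\rangle=0\ \text{ for all }p.
\end{equation}
Let $\Omega$ be the open set of $L$-separated configurations with
$\|\E'(W)\|_2<\epsilon_0$, where $L$ is large and $\epsilon_0$ is small. On
$\Omega$ we have $|W|\lesssim1$. Since $H^2\subset L^\infty$, the map
$\phi\mapsto f(W+\phi)-f(W)-f'(W)\phi$ from $H^2$ to $L^2$ has Lipschitz
constant $O(t)$ on a ball of small radius $t$. By Proposition \ref{linear} and
the contraction principle, \eqref{proj} has a unique small solution, and
\begin{equation}\label{phi}
\|\phi\|_{H^2}\lesssim\|\E'(W)\|_2 .
\end{equation}
By the implicit function theorem it is $C^1$ in $\xi=(\xi_p)$. Put
$\J(\xi)=\E(u)$. By uniqueness, the construction commutes with
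$O(2)\times O(N-2)$ and with permutations of peaks of equal species. In
particular, $\J$ is invariant under these maps.

\begin{lemma}\label{crit}
Let $v=(v_p)$ with $v_p\in\R^N$, and let $X$ be a bounded vector field equal
to $v_p$ on each $B_1(\xi_p)$. Then
\begin{equation}\label{dJ}
\dd\J(v)=-\Big\langle\E'(u),\ \sum_pv_p\cdot\nabla\bw_p+X\cdot\nabla\phi\Big\rangle.
\end{equation}
If $\dd\J=0$ at $\xi$, then $u$ is a positive solution of \eqref{S}.
\end{lemma}
\begin{proof}
We have $\dd W(v)=-\sum v_p\cdot\nabla\bw_p$. Differentiating the constraints
gives
\[
\langle Z_p,\dd\phi(v)\rangle=\langle v_p\cdot\nabla Z_p,\phi\rangle
=-\langle Z_p,X\cdot\nabla\phi\rangle .
\]
Since $\E'(u)$ is a combination of the $Z_{p,l}$, \eqref{dJ} follows.

Take $v=c$. The terms $\langle c_p\cdot Z_p,c_p\cdot\nabla\bw_p\rangle$ add up
to at least a fixed multiple of $|c|^2$. The remaining terms are
$o(1)|c|^2$ as $L\to\infty$ and $\epsilon_0\to0$. So $\dd\J=0$ forces $c=0$,
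that is, $\E'(u)=0$.

Test the $j$-th equation with $u_j^-$. Where $u_j<0$ we have
$|u_j|\le|\phi_j|$, and $u_i^2=W_i^2+O(\|\phi\|_\infty)$ everywhere. So
\eqref{coer} gives $\|u_j^-\|_2^2\lesssim\|\phi\|_\infty\|u_j^-\|_2^2$, and
hence $u_j^-=0$. Since $u_j\not\equiv0$, the strong maximum principle gives
$u_j>0$. Finally, $u\in H^2$ tends to zero at infinity.
\end{proof}

\section{Estimate of $\dd\J$}
Let $\xi$ be admissible. By Lemma \ref{error} and \eqref{phi}, $\xi\in\Omega$
for large $\vt$, and $\|\phi\|_{H^2}\lesssim\sqrt\vt\,\eta$. Moreover, $\phi$
is invariant under the rotation $\omega$. Averaging over its $\vt$ powers
gives, for every peak $q$,
\begin{equation}\label{local}
\int\zeta_q^\epsilon|\phi|^2+\|\phi\|_{H^1(B_{\epsilon\ell}(\xi_q))}^2
\lesssim\eta^2 .
\end{equation}
We call $v$ \emph{tame} if $|v_p-v_q|\lesssim r_{pq}$ and $|v_p|\lesssim\rho$
for all $p,q$.

\begin{proposition}\label{grad}
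There are numbers $t_{pq}=(1+o(1))\tau_{pq}(r_{pq})$, one for each bond, such
that for every tame $v$
\begin{equation}\label{gradest}
\begin{split}
\dd\J(v)={}&\sum_{\rm bonds}t_{pq}\,\dd r_{pq}(v)
-\frac\nu2\sum_pB_{j(p)}\delta_{j(p)}^*\frac{\xi_p\cdot v_p}{|\xi_p|^{\nu+2}}\\
&+O\Big(\vt\eta^2+\rho^{-\nu-1-\varepsilon}\sum_p|v_p|\Big).
\end{split}
\end{equation}
\end{proposition}
\begin{proof}
In this proof, \emph{negligible} means $O(\vt\eta^2)$. Set $X=v_p$ on each
$B_1(\xi_p)$, and $X=0$ outside the shell
$\epsilon\rho<|x|<\rho/\epsilon$. Since $v$ is tame, $X$ extends to a
Lipschitz field on $\R^N$ with $|\nabla X|\lesssim1$ and $|X|\lesssim\rho$.
Put
\[
Y_p=(X-v_p)\cdot\nabla w_p,\qquad\bY_p=Y_p\mathbf e_{j(p)},\qquad
\bY=\sum_p\bY_p .
\]
Then $|Y_p|\lesssim\hat w_p$, and \eqref{dJ} becomes
$\dd\J(v)=\langle\E'(u),\bY-X\cdot\nabla u\rangle$.

For a mixed bond, $X-v_p=v_q-v_p+O(|x-\xi_q|)$, and the unit vector along
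$x-\xi_p$ differs from that along $\xi_q-\xi_p$ by $O(|x-\xi_q|/r_{pq})$.
Therefore
\begin{equation}\label{central}
Y_p=-|\nabla w_p|\big(\dd r_{pq}(v)+O(|x-\xi_q|)\big).
\end{equation}

\emph{Step 1: the potentials.} Let $\widetilde V_j=V_j-\lambda_j$. The
contribution of $\E-\E_0$ to $\dd\J(v)$ is
\[
\sum_j\int\widetilde V_ju_j(\bY-X\cdot\nabla u)_j
=\sum_j\int\Big(\widetilde V_ju_j(\bY)_j+\tfrac12\dv(\widetilde V_jX)u_j^2\Big).
\]
For $|x|\le\epsilon\rho$, we have $X=0$ and $\Sigma$ is exponentially small in
$\rho$. Elsewhere $\widetilde V_j$ and $\dv(\widetilde V_jX)$ are
$O(\rho^{-\nu})$. Since $s<\nu$, replacing $u$ by $W$ is a negligible change.
So is dropping the products of two different peaks, by Lemma \ref{geom} and
\eqref{sum}. What remains is
$-\sum_p\int\widetilde V_{j(p)}w_p\,v_p\cdot\nabla w_p$. Integrate by parts on
$B_{\sqrt\rho}(\xi_p)$ and use \eqref{V}. This gives the second sum in
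\eqref{gradest}, with the stated error.

\emph{Step 2: terms quadratic in $\phi$.} It remains to evaluate
$\mathcal R(u)=\langle\E_0'(u),\bY-X\cdot\nabla u\rangle$. If
$\mathfrak e(u)$ is the density of $\E_0$, the Pohozaev identity reads
\[
\langle\E_0'(u),X\cdot\nabla u\rangle
=\int\Big(\sum_{j,l,n}\partial_lX_n\,\partial_lu_j\,\partial_nu_j
-\mathfrak e(u)\dv X\Big).
\]
The right side involves only $\nabla X$, not the large field $X$ itself. As
$\nabla X,\bY,W,\phi$ are bounded,
\[
\mathcal R(u)=\mathcal R(W)+\mathcal R'(W)\phi+O(\|\phi\|_{H^1}^2),
\]
and the last term is negligible.

\emph{Step 3: terms linear in $\phi$.} We have
$\bY-X\cdot\nabla W=-\sum v_p\cdot\nabla\bw_p$ and
$\E_0''(W)\partial_l\bw_p=(f'(\bw_p)-f'(W))\partial_l\bw_p$, and the sum of
the latter over $p$ is $\partial_lE_0$. Hence
\begin{align*}
\mathcal R'(W)\phi
&=-\Big\langle\phi,\E_0''(W)\sum_pv_p\cdot\nabla\bw_p\Big\rangle
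-\langle E_0,X\cdot\nabla\phi\rangle\\
&=\Big\langle\phi,\ E_0\dv X+\sum_p\big(f'(\bw_p)-f'(W)\big)\bY_p\Big\rangle .
\end{align*}
The term with $E_0$ is negligible. The last sum is obtained from the monomials
of $E_0$ by replacing one factor $w$ at a time by the corresponding $Y$. By
Lemma \ref{error}, everything is $O(\eta\Sigma)$, and so contributes
negligibly, except the terms $-\beta_{pq}w_q^2Y_p$ coming from principal
monomials. By \eqref{central} and Lemma \ref{error}(ii),
\[
\mathcal R'(W)\phi=\sum_{(p,q)}S_{pq}\,\dd r_{pq}(v)+O(\vt\eta^2),\qquad
S_{pq}=\beta_{pq}\int w_q^2|\nabla w_p|\phi_{j(p)} .
\]
Here each mixed bond is taken in both orders.

\emph{Step 4: terms without $\phi$.} The term $\mathcal R(W)$ is the
derivative of $\E_0(W)$ along $v$. Using the equations of the $w_p$,
\[
\E_0(W)=\text{const}-\sum_{\rm bonds}I_{pq}(r_{pq})+\text{remainder}.
\]
The remainder is a sum of multiples of the other integrals
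$\int w_{p_1}w_{p_2}w_{p_3}w_{p_4}$ with $j(p_1)=j(p_2)$, $j(p_3)=j(p_4)$ and
indices not all equal. Since $\dd w_p(v)=Y_p-X\cdot\nabla w_p$, the derivative
of such an integral is
\begin{equation}\label{quartic}
\int\big(Y_{p_1}w_{p_2}w_{p_3}w_{p_4}+\dots+w_{p_1}w_{p_2}w_{p_3}Y_{p_4}
+w_{p_1}w_{p_2}w_{p_3}w_{p_4}\dv X\big).
\end{equation}
By \eqref{sum}, the terms with
$\zeta_{p_1}\cdots\zeta_{p_4}\le\eta^2\vt^{-\sigma/2}$ have a negligible sum.
We check this bound with Lemma \ref{geom}.
\begin{itemize}
\item If an index occurs three times, the two indices have equal species and
do not form a bond, so the bound holds.
\item If $p_1\ne p_2$ and $p_3\ne p_4$, use the pairs $\{p_1,p_2\}$ and
$\{p_3,p_4\}$, which are not mixed bonds.
\item Otherwise the monomial is $w_q^2w_pw_{p'}$ with $p,p'\ne q$ and
$j(p)=j(p')$. The bound holds unless $\{p,q\}$ and $\{p',q\}$ are both mixed
bonds.
\end{itemize}
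In the excepted situation $p\ne p'$, since $p=p'$ gives $I_{pq}$. This happens
only in case (C), where it gives a term $-\beta_{pq}\int w_q^2w_pw_{p'}$ for
each $q$. There $r_1=r_2=:r$, and $r_{pp'}=2r+o(1)$ because
$\ell|\alpha|^2\to0$. So $w_pw_{p'}\lesssim e^{-2\kappa_1r}$ everywhere, and
$w_pw_{p'}\lesssim r^{-1}e^{-2\kappa_1r}$ on $B_{r/2}(\xi_q)$. Since
$\eta^2\asymp r^{-1/2}e^{-2\kappa_1r}$, we get
$\int\hat w_qw_qw_pw_{p'}=o(\eta^2)$. By \eqref{quartic} and \eqref{central},
the derivative of this term is
\[
S_{pq}'\,\dd r_{pq}(v)+S_{p'q}'\,\dd r_{p'q}(v)+o(\eta^2),\qquad
S_{pq}'=\beta_{pq}\int w_q^2|\nabla w_p|w_{p'}=o(\eta^2).
\]
Put $S_{pq}'=0$ in cases (A) and (B). We have proved \eqref{gradest} with
$t_{pq}=-I_{pq}'(r_{pq})$ for bonds of equal species, and with
\[
t_{pq}=-I_{pq}'(r_{pq})+S_{pq}+S_{qp}+S_{pq}'+S_{qp}'
\]
for mixed bonds. These numbers do not depend on $v$.

\emph{Step 5: the value of $t_{pq}$.} If $\kappa_p\ge\kappa_q$, then
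$S_{pq}=o(\eta^2)$ by Lemma \ref{error}(ii) and \eqref{local}. With
\eqref{Ider}, this settles all bonds with $\kappa_p=\kappa_q$.

Now let $\kappa_p<\kappa_q$, and write $j=j(p)$, $i=j(q)$, $r=r_{pq}$. Then
$w_j(r)\asymp\eta$. Consider any sequence of such bonds with $\vt\to\infty$,
and use coordinates centred at $\xi_q$ in which $\xi_p=-re_1$. By
\eqref{local}, along a subsequence $\phi_j/w_j(r)$ converges weakly in
$H^1_{\rm loc}$ to some $\tilde\psi\in H^1(\R^N)$. No other peak of species
$j$ is bonded to $q$. So \eqref{tail}, Lemma \ref{geom} and \eqref{sum} give
$W_j/w_j(r)\to g$ locally uniformly. Also $V_j\to\lambda_j$ and
$u\to w_i\mathbf e_i$ locally uniformly.

Near $\xi_q$ the $j$-th equation of \eqref{proj} contains no multiplier, so it
reads $-\Delta u_j+V_ju_j=\sum_l\beta_{l,j}u_l^2u_j$. Dividing by $w_j(r)$ and
passing to the limit gives
\[
(-\Delta+\lambda_j-\beta_{i,j}w_i^2)(g+\tilde\psi)=0 .
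\]
Since $\Delta g=\lambda_jg$, this is \eqref{psi}, and so $\tilde\psi=\psi$.
Lemma \ref{error}(ii) and \eqref{local} control the tails of the integral
defining $S_{pq}$. Together with \eqref{Iij} and \eqref{Ider}, we obtain
\[
\frac{t_{pq}}{w_j(r)^2}\to\kappa_j\beta_{i,j}
\Big(\int w_i^2g^2+\int w_i^2g\psi\Big)=\kappa_j\beta_{i,j}\Gamma_{ij}.
\]
The sequence was arbitrary, so $t_{pq}=(1+o(1))\tau_{pq}(r_{pq})$ uniformly.
\end{proof}

\section{The reduced problem}
After taking \eqref{mirror} into account, the parameter set \eqref{box} is a
product of intervals, for the $r_p$ and $h$, and of one Euclidean ball for
each ring, for $\alpha$.

\begin{proposition}\label{reduced}
For large $\vt$, the restriction of $\J$ to this product has an interior
critical point.
\end{proposition}
\begin{proof}
We show that on the boundary of each factor the outward normal derivative of
$\J$ has a constant nonzero sign, whatever the other variables are.

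Vary the parameters of one ring with $|\dd z_p|\lesssim\ell$ and $\dd h=0$.
Each peak of this ring has position $\omega^n\xi_0+O(\ell)$ and velocity
$\omega^n\dd\xi_0+O(\ell)$, and $|\dd\xi_0|\lesssim\rho\asymp|\xi_0|$. All
distances between peaks are $\gtrsim\ell$, and the other rings are at distance
$\asymp\rho$. So the variation is tame. Moreover,
\[
\dd|\xi_p|=\dd|\xi_0|+O(\ell)=\frac\vt{2\pi}\,\dd|z|+O(\ell).
\]
In case (C), the bonds $\{p-1,p+1\}$ have lengths $|z|$ and
$|z_2+\omega z_1|$. Both are $2r_1+o(1)$, and both have differential
$\dd|z|+O(1)$. Since $\eta^2+\rho^{-\nu-\varepsilon}\lesssim|T|$, Proposition
\ref{grad} gives
\begin{equation}\label{red}
\vt^{-1}\dd\J=\sum_{p=1}^m(1+o(1))\tau_{j_{p-1}j_p}(r_p)\,\dd r_p
-\widetilde T\,\dd|z|+O(|T|).
\end{equation}
Here $\widetilde T=T+o(|T|)$ in cases (A) and (B), while
$\widetilde T=T-\tau_{11}(2r_1)-\tau_{22}(2r_1)+o(|T|)$ in case (C), where
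$T<0$. In all cases $\widetilde T/T\asymp1$.

\emph{Lengths.} Take $\dd r_p=\ell$, and also $\dd r_{m+1-p}=\ell$ if
\eqref{mirror} is imposed. Keep the other parameters fixed. Then
$\dd|z|=(1+o(1))\sum_q\dd r_q$. So $\dd\J$ is a positive multiple of
\[
\tau_p(r_p)-T+o(|T|)=T\big(e^{-\gamma_p(r_p-r_p^*)}-1+o(1)\big).
\]
At both endpoints the outward derivative has the sign of $-T$.

\emph{Angles.} At $|\alpha|=\ell^{-3/4}$ take $\dd\alpha=\alpha/|\alpha|$, and
keep the lengths fixed. From $|z|^2=\sum_{p,q}r_pr_q\cos(\alpha_p-\alpha_q)$
and $\sum\alpha_p=0$,
\[
-\dd|z|=\frac1{2|z||\alpha|}\sum_{p,q=1}^m
r_pr_q(\alpha_p-\alpha_q)\sin(\alpha_p-\alpha_q)\asymp\ell|\alpha|=\ell^{1/4}.
\]
This dominates the error in \eqref{red}, so the outward derivative has the
sign of $T$.

\emph{Pendants.} Take $\dd h=\ell$ and keep the other parameters fixed. Only
the pendants of this ring move, and the variation is tame. Since
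$|T'|\asymp\eta^2$, Proposition \ref{grad} gives
\[
(\vt\ell)^{-1}\dd\J=\tau_{ab}(h)-T'+o(|T'|)
=T'\big(e^{-\gamma_{ab}(h-h^*)}-1+o(1)\big).
\]
At both endpoints the outward derivative has the sign of $-T'$.

Let $y_n$ be the coordinate in the $n$-th factor, measured from its centre.
By the signs just found, the linear homotopy from the gradient to a suitable
map $(y_n)\mapsto(\pm y_n)$ has no zero on the boundary of the product. So the
gradient has Brouwer degree $\pm1$, and it vanishes at an interior point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ be the finite group generated by the rotation $\omega$, the reflection
$x''\mapsto-x''$ and, in cases (A) and (C), the reflection $x_2\mapsto-x_2$.
Each is combined with the relabelling of peaks that makes it fix our
configurations. The group $G$ acts orthogonally on the space of all
configurations and preserves $\J$. So at a $G$-fixed configuration, $\nabla\J$
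lies in the fixed subspace.

By \eqref{ring} and \eqref{mirror}, the parameters $r_p,\alpha_p,h$ are local
coordinates on that subspace. The constraint $\sum\alpha_p=0$ follows from
\eqref{mirror} in cases (A) and (C). In case (B) it only removes the rotations
of the ring, along which $\J$ is constant. Hence the point found in
Proposition \ref{reduced} is a critical point of $\J$ on $\Omega$.

By Lemma \ref{crit}, $u=W+\phi$ is a positive solution of \eqref{S} for every
large $\vt$. Since $\|\phi\|_{H^2}\to0$, each component is uniformly close to
a nonempty sum of widely separated peaks, so it is not radial. Finally,
$\|u\|_2^2\asymp\vt\to\infty$.
\end{proof}

\end{document}
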